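# Maximizing the hypervolume: near-optimal in every dimension, and hexagonal in three

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hypervolume-based optimizers keep $\mu$ solutions and repeatedly discard one of least contribution. Two basic questions about them have been answered only for two objectives: how well does a set of maximal hypervolume approximate the Pareto front, and where do its points lie? We answer both for any number $d$ of objectives as $\mu\to\infty$. We first prove that every set which is stable under least-contributor selection has a worst-case additive error within a factor $2/\sqrt3+o(1)$ of the best possible. The factor tends to $1$ as $d$ grows, but for $d=3$ it cannot be replaced by $1$.

In the second part we determine the limit distribution of optimal sets, without smoothness assumptions. On every nondegenerate front their density is proportional to $(\nu_1\cdots\nu_d)^{1/d}$, where $\nu$ is the unit normal. The hypervolume they miss is asymptotically $c_d\,\Omega^{d/(d-1)}\mu^{-1/(d-1)}$, where $\Omega$ is the integral of this density. For three objectives we show that $c_3=5/\sqrt{27}$ and that optimal sets converge locally, after rescaling the objectives, to one specific hexagonal lattice. It is not the simplex grid used in practice, which needs 8% more points to reach the same hypervolume on a linear front.

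## 1 Introduction

A problem with several conflicting objectives usually has far more Pareto optimal solutions than one can compute or inspect. An optimizer therefore has to represent the Pareto front by a small set, and it needs a measure that says which sets are good. The standard choice is the hypervolume indicator of Zitzler and Thiele [24]. We maximize $d\ge2$ objectives and use the origin as reference point. For a compact set $M\subseteq\mathbb R^d_{\ge0}$ let

$$\mathrm{HYP}(M):=\mathrm{VOL}\Big(\bigcup_{x\in M}[0,x_1]\times\dots\times[0,x_d]\Big).$$

For finite $M$, the contribution of $x\in M$ is $\mathrm{CON}(M,x):=\mathrm{HYP}(M)-\mathrm{HYP}(M\setminus\{x\})$, and $\mathrm{MINCON}(M)$ is the smallest contribution.

Optimizers such as the SMS-EMOA [3] add a solution to their population and then remove a least contributor. Bringmann and Friedrich [5] showed that this step is **NP**-hard even if a factor $1+\varepsilon$ is allowed, and they gave a sampling algorithm that performs it quickly in practice. This raises the question of what the expensive step achieves.

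For two objectives the answer is known. Auger, Bader, Brockhoff and Zitzler [2] showed that on a smooth front $x_2=f(x_1)$ the sets of maximal hypervolume, called optimal $\mu$-distributions, have a limit density proportional to $\sqrt{-f'(x_1)}$. Bringmann and Friedrich [6] proved that for normalized objectives these sets have an asymptotically optimal worst-case additive error. Both proofs use that the points of a two-dimensional front are linearly ordered.

For $d\ge3$ much less is known (see the survey [12]). There are results on extreme points [1] and on fronts made of line segments [16, 17]. Shang et al. [16] showed that on a triangular front the simplex grid of Das and Dennis [8] is locally optimal but not always optimal. Zhang [23] gave a front on which any $\mu$ points miss a volume of order at least $\mu^{-1/(d-1)}$. Otherwise, optimal $\mu$-distributions have mainly been studied numerically [20]. To our knowledge, neither of the two theorems above has been extended to $d=3$.

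### New approximation guarantee

A *front* is a nonempty compact set $F\subseteq\mathbb R^d_{\ge0}$ in which no point is larger than another in all coordinates. The closure of any bounded Pareto set is a front. The additive error of a finite set $A\subseteq F$ is

$$\mathrm{ERR}(A):=\max_{q\in F}\ \min_{p\in A}\ \max_i\ (q_i-p_i).$$

We call $A$ *$\varepsilon$-stable* if selection by a $(1+\varepsilon)$-approximate least contributor may reject every newcomer, that is,

$$\mathrm{CON}(A\cup\{q\},q)\le(1+\varepsilon)\,\mathrm{MINCON}(A\cup\{q\})\qquad\text{for all }q\in F\setminus A.$$

Every $\mu$-element subset of maximal hypervolume is $0$-stable.

In Section 2 we prove that the least contribution among $n$ points in the unit cube is at most $n^{-d/(d-1)}$. It follows that for normalized objectives every $\varepsilon$-stable set of size $\mu$ has error at most $(1+o(1))(1+\varepsilon)^{1/d}\mu^{-1/(d-1)}$. For $\varepsilon=0$ this is asymptotically within 15.5% of the best worst-case guarantee of any method, in every dimension.

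### New description of optimal sets

For $A\subseteq F$ let

$$\mathrm{LOSS}(A):=\mathrm{HYP}(F)-\mathrm{HYP}(A),\qquad \mathrm{LOSS}_\mu:=\min_{|A|\le\mu}\mathrm{LOSS}(A).$$

A sequence of sets $A_\mu\subseteq F$ with $|A_\mu|\le\mu$ is *asymptotically optimal* if $\mathrm{LOSS}(A_\mu)=(1+o(1))\,\mathrm{LOSS}_\mu$.

Let $S$ be the part of the boundary of the dominated region $D:=F-\mathbb R^d_{\ge0}$ that lies in the open positive orthant. It is a Lipschitz surface, so it has an outer unit normal $\nu\ge0$ almost everywhere. We define

$$\omega(B):=\int_{B\cap S}(\nu_1\cdots\nu_d)^{1/d}\,dS,\qquad\Omega:=\omega(S),$$

and call $F$ *nondegenerate* if $\Omega>0$. On a graph $x_d=f(x_1,\dots,x_{d-1})$, this measure is $|\partial_1f\cdots\partial_{d-1}f|^{1/d}\,dx_1\cdots dx_{d-1}$.

Our main result, proved in Section 3, is that on a nondegenerate front every asymptotically optimal sequence is distributed according to $\omega/\Omega$, and

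$$\mathrm{LOSS}_\mu\sim c_d\,\Omega^{d/(d-1)}\,\mu^{-1/(d-1)}.$$

The constant $c_d$ depends only on $d$. For $d=2$ we recover the density of [2]. In Section 4 we compute $c_3$ and identify the local pattern of optimal sets for three objectives. Section 5 evaluates the formulas on common benchmark fronts.

The plan of Section 3 comes from the theory of optimal quantization [10, 11, 22]. In our setting the distance is asymmetric, depends on a front that is merely Lipschitz, and may degenerate. Section 4 follows the scheme of Fejes Tóth's moment theorem [9] and its stable versions [4, 11], with stair polygons in place of convex cells. Stair polygons and the count of their corners come from work on coverings by triangles [13, 18, 19]. For lattices, the constant $5/\sqrt{27}$ already appears in the bound of Wong and Coppersmith [21] on mean distances in double-loop networks.

Throughout, $d$ is fixed and $\|\cdot\|$ is the maximum norm.

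## 2 Quality of approximation

We first show that the least contribution is always small. A badly approximated point of the front would have a large contribution, so this will bound the error of stable sets.

**Theorem 1.** *Every collection $M$ of $n$ points in $[0,1]^d$ satisfies*

$$\sum_{p\in M}\mathrm{CON}(M,p)^{(d-1)/d}\le1 .$$

*In particular, $\mathrm{MINCON}(M)\le n^{-d/(d-1)}$. Repeated points are allowed and have contribution zero.*

*Proof.* Let $E_p\subseteq[0,1]^d$ be the region dominated by $p$ and by no other member of $M$. Let $\pi_i$ be the projection that drops coordinate $i$.

For fixed $i$, the sets $\pi_iE_p$ are pairwise disjoint. Indeed, suppose that $x\in E_p$ and $y\in E_q$ have the same projection. Then they are comparable, say $x\le y$. Hence $q$ dominates $x$, and so $q=p$. This gives $\sum_p\mathrm{VOL}(\pi_iE_p)\le1$.

The Loomis–Whitney inequality [14] states that $\mathrm{VOL}(E)^{d-1}\le\prod_i\mathrm{VOL}(\pi_iE)$ for every finite union of boxes $E$. Together with Hölder's inequality it yields

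$$\sum_p\mathrm{VOL}(E_p)^{(d-1)/d}\le\sum_p\prod_{i=1}^d\mathrm{VOL}(\pi_iE_p)^{1/d}\le\prod_{i=1}^d\Big(\sum_p\mathrm{VOL}(\pi_iE_p)\Big)^{1/d}\le1.\qquad\square$$

We now normalize the objectives such that $F\subseteq[r,r+1]^d$, where $r>0$ is the offset of the reference point. Let $b_d$ be the density at $d/2$ of the sum of $d$ independent uniform variables on $[0,1]$.

**Theorem 2.** *Fix $r>0$ and $\varepsilon\ge0$, and consider fronts $F\subseteq[r,r+1]^d$.*

*(a) Uniformly in $F$, every $\varepsilon$-stable set $A$ of size $\mu$ satisfies*
$$\mathrm{ERR}(A)\le(1+o(1))\,(1+\varepsilon)^{1/d}\mu^{-1/(d-1)}.$$

*(b) The best possible guarantee is*
$$\sup_F\ \min_{|A|\le\mu}\mathrm{ERR}(A)=(1+o(1))\,(b_d/\mu)^{1/(d-1)}.$$

*(c) The ratio $b_d^{-1/(d-1)}$ is at most $2/\sqrt3$ for all $d$, and it tends to $1$ as $d\to\infty$.*

*Proof.* (a) Let $M$ be a set of $n\ge2$ points in $[r,r+1]^d$. For a nonempty $I\subseteq\{1,\dots,d\}$, subtract $r$ from all coordinates and project onto the coordinates in $I$. Let $\mathrm{CON}_I(p)$ be the contribution of $p$ in the resulting collection in $[0,1]^I$. Splitting space according to which coordinates exceed $r$, we get

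$$\mathrm{CON}(M,p)=\sum_{I\ne\emptyset}r^{d-|I|}\,\mathrm{CON}_I(p).$$

Fix $\eta>0$, let $n$ be large, and put $\lambda:=(1+\eta)n^{-d/(d-1)}$. For $|I|=d$, Theorem 1 shows that at most $(1+\eta)^{-(d-1)/d}n$ points have $\mathrm{CON}_I>\lambda$. For $2\le|I|<d$, it shows that at most $(\eta\lambda)^{-(d-2)/(d-1)}=o(n)$ points have $\mathrm{CON}_I>\eta\lambda$. For $|I|=1$, at most one point has $\mathrm{CON}_I>0$. Some point is in none of these classes, and its contribution is at most $\lambda+(1+r)^d\eta\lambda$. As $\eta$ was arbitrary,

$$\mathrm{MINCON}(M)\le(1+o(1))\,n^{-d/(d-1)}.$$

Now let $a:=\mathrm{ERR}(A)>0$ be attained at $q\in F\setminus A$. Every $p\in A$ has $p_i\le q_i-a$ for some $i$. Hence $A$ dominates no point of the open cube with side length $\min\{a,r\}$ and upper corner $q$. Stability gives

$$\min\{a,r\}^d\le\mathrm{CON}(A\cup\{q\},q)\le(1+o(1))(1+\varepsilon)\,\mu^{-d/(d-1)}.$$

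For large $\mu$ the right side is smaller than $r^d$, which proves (a).

(b) Let $N_k$ be the largest number of points of $\{1,\dots,k\}^d$ with the same coordinate sum. Then $N_k=(b_d+o(1))k^{d-1}$. Scale such a layer by $1/k$ and shift it into the cube. On this front, every set of fewer than $N_k$ points has error at least $1/k$.

For the upper bound we use a grid as in [15]. Split the cube into $k^d$ cells, and pick one point of $F$ from each cell that is maximal among the occupied cells. The error is at most $1/k$. The chosen cells form an antichain, and no antichain in $\{1,\dots,k\}^d$ has more than $N_k$ elements [7].

(c) We need $b_d\ge(3/4)^{(d-1)/2}$. This holds for $d=2,\dots,8$, where $b_d=1,\frac34,\frac23,\frac{115}{192},\frac{11}{20},\frac{5887}{11520},\frac{151}{315}$. A density bounded by $b$ has variance at least $1/(12b^2)$. Our sum has variance $d/12$ and maximal density $b_d$, so $d^{-1/2}\le b_d\le1$. This settles $d\ge9$ and gives the limit. □

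For $d=2$ the ratio is $1$, in agreement with [6]. The next theorem shows that this exact agreement fails for three objectives. Note that $37/49>3/4=b_3$.

**Theorem 3.** *For arbitrarily large $\mu$ there is a front in $[r,r+1]^3$ with a $\mu$-element subset of maximal hypervolume whose error is at least $(1-o(1))\sqrt{37/(49\mu)}$.*

*Proof.* We work in $[0,1]^3$ and shift afterwards. Consider the surface $z=f(x+y)$, where $f$ decreases continuously from $f(0)=1$ to $f(2)=0$, with slope $-1$ on $[4/7,10/7]$ and slope $-1/8$ elsewhere. This divides the unit square into a middle strip of area $33/49$ and two corners of total area $16/49$.

Let $F$ consist of the surface points above $h\mathbb Z^2$ in the strip and above $2h\mathbb Z^2$ in the corners. We omit the points within distance $100h$ of the boundary of their piece. Then $|F|=(37/49-o(1))h^{-2}$ as $h\to0$.

Below each point $p$ place an open box with upper corner $p$. Its size is $h\times h\times h$ in the strip and $2h\times2h\times h/4$ in the corners. Any other point of the same piece is smaller than $p$ by a full side length in some coordinate. Any surface point that dominates part of the box lies within distance $18h$ of $p$, which excludes the other pieces. So only $p$ dominates the box, and all contributions are at least $h^3$.

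A point $q$ in the middle of the strip has all six neighbors $q+he_i-he_j$ in $F$, so it contributes exactly $h^3$. Therefore $F\setminus\{q\}$ is optimal for $\mu=|F|-1$, and its error is at least $h$. □

## 3 Density of optimal sets

Put $m:=d-1$. We call $V\subseteq\mathbb R^m$ *periodic* if it is a nonempty finite union of cosets of a full-rank lattice. Let $\rho(V)$ be its number of points per unit volume. Let $\ell(V)$ be the mean, over $u\in\mathbb R^m$, of

$$\min\{\|u-v\|_1: v\in V,\ v\le u\}.$$

We define $c_d:=\inf_V\rho(V)^{1/m}\ell(V)$, where $V$ ranges over all periodic sets. The expression does not change when $V$ is dilated.

**Theorem 4.** *For every front,*

$$\lim_{\mu\to\infty}\mu^{1/m}\,\mathrm{LOSS}_\mu=c_d\,\Omega^{d/m}.$$

*If $\Omega>0$ and $(A_\mu)$ is asymptotically optimal, then*

$$\lim_{\mu\to\infty}\frac{|A_\mu\cap B|}{\mu}=\frac{\omega(B)}{\Omega}$$

*for every Borel set $B\subseteq\mathbb R^d$ with $\omega(\partial B)=0$. Moreover,*

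$$\frac md\,(m!)^{1/m}\le c_d\le\Gamma(1+1/m)\,(m!)^{1/m}.\tag{1}$$

Both bounds in (1) are asymptotic to $d/\mathrm e$ for large $d$. To prove the theorem we write the loss as an integral of distances and replace the bound on the number of points by a price per point. The priced problem then splits into almost independent problems on small cubes.

### 3.1 The loss as an integral

We view the front along the direction $(1,\dots,1)$. For $u\in\mathbb R^m$ and $t\in\mathbb R$ put

$$\langle u,t\rangle:=(u_1+t,\dots,u_m+t,\,t),\qquad\varphi(u):=\max\{0,u_1,\dots,u_m\}.$$

This change of coordinates preserves volume, and $\langle u,t\rangle\le\langle v,s\rangle$ holds if and only if $t\le s-\varphi(u-v)$. Hence $D=\{\langle u,t\rangle:t\le g(u)\}$, where

$$g(u):=\max_{\langle v,s\rangle\in F}\big(s-\varphi(u-v)\big).$$

By the definition of a front, $F$ lies on the graph of $g$.

We call a function $g$ *admissible* if

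$$\delta_g(u,v):=g(u)-g(v)+\varphi(u-v)\ge0\qquad\text{for all }u,v.$$

Our function $g$ is admissible because $\varphi$ is subadditive. Every admissible function is $1$-Lipschitz. Its distance $\delta_g$ obeys the triangle inequality and satisfies $\delta_g(u,v)\le2\|u-v\|$. We write $\delta_g(u,V):=\inf_{v\in V}\delta_g(u,v)$.

Let $\tau(u):=g(u)-\varphi(-u)$ and $U:=\{u:\tau(u)>0\}$. Then $U$ is open and bounded, and $S$ is the graph of $g$ over $U$. For $u\in U$, the nonnegative part of $D$ above $u$ is a segment of length $\tau(u)$. So a nonempty finite set $A\subseteq F$ with projection $V\subseteq\mathbb R^m$ has

$$\mathrm{LOSS}(A)=\int_U\min\{\tau(u),\delta_g(u,V)\}\,du.\tag{2}$$

Conversely, every point $\langle v,g(v)\rangle$ is dominated by a point of $F$. Thus every nonempty finite $V\subseteq\mathbb R^m$ yields a set $A\subseteq F$ with $|A|\le|V|$ and $\mathrm{LOSS}(A)\le\int_U\delta_g(u,V)\,du$.

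By Rademacher's theorem, $g$ is differentiable at almost every $u$. There we define $w(u)\in\mathbb R^d$ by $w_i:=-\partial_ig(u)$ for $i\le m$ and $w_d:=1-\sum_{i\le m}w_i$. Admissibility implies that $w$ is a probability vector. For any probability vector $w$ we set

$$\gamma(w):=(w_1\cdots w_d)^{1/d},\qquad g_w(z):=-\sum_{i\le m}w_iz_i .$$

The linear function $g_w$ is admissible.

In the original coordinates, the gradient of $t-g(u)$ is $w(u)$. Therefore $\nu=w/\|w\|_2$ and $dS=\|w\|_2\,du$, and we may identify $\omega$ with the measure $\gamma(w(u))\,du$ on $U$.

This density vanishes outside $U$. To see this, let $u\notin U$, so that $x:=\langle u,g(u)\rangle$ has a coordinate $x_i\le0$. Suppose that $w:=w(u)$ is positive, and take $j\ne i$. For small $s>0$, the point $x-2sw_je_i+sw_ie_j$ lies in $D$, while $x+sw_ie_j$ does not. But any point of $F$ that dominates the first also dominates the second, as its $i$-th coordinate is nonnegative. This is a contradiction.

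### 3.2 Flat fronts

Let $\Delta:=\{z\in\mathbb R^m_{\ge0}:\sum_iz_i\le1\}$. Then $\ell(V)$ is the integral over $t\ge0$ of the fraction of space not covered by $V+t\Delta$. This fraction is at least $1-\rho(V)t^m/m!$, which gives the lower bound in (1).

For the upper bound, take $K^m$ independent uniform points modulo $K\mathbb Z^m$. The expected uncovered fraction is at most $\exp(-\min\{t,K\}^m/m!)$, and it is zero for $t\ge mK$. Integrating and letting $K\to\infty$ completes the proof of (1).

If each point has price $1$, the optimal cost per unit volume of the flat front $g_w$ is

$$e(w):=\inf_{V\text{ periodic}}\big(\rho(V)+\operatorname{mean}\delta_{g_w}(\cdot,V)\big).$$

Suppose first that $w$ is positive. For $z\in\mathbb R^m$ let $x:=\langle z,g_w(z)\rangle$. Then $\sum_{i\le d}w_ix_i=0$ and $\delta_{g_w}(z,0)=\max_ix_i$. Define the linear map

$$L_wz:=-\frac{(w_1x_1,\dots,w_mx_m)}{\gamma(w)}.$$

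The map $z\mapsto(x_1,\dots,x_m)$ has determinant $w_d$, so $|\det L_w|=\gamma(w)$.

With $\zeta:=\gamma(w)L_wz$, the condition $\max_ix_i\le t$ reads $\zeta_i\ge-tw_i$ for $i\le m$ and $\sum_i\zeta_i\le tw_d$. So $L_w$ maps $\{z:\delta_{g_w}(z,0)\le t\}$ to a translate of $(t/\gamma(w))\Delta$. Translations do not affect the uncovered fraction, and hence

$$\rho(V)+\operatorname{mean}\delta_{g_w}(\cdot,V)=\gamma(w)\big(\rho(L_wV)+\ell(L_wV)\big).\tag{3}$$

Taking the infimum gives

$$e(w)=\kappa\,\gamma(w),\qquad\text{where}\quad\kappa:=\min_{\rho>0}\big(\rho+c_d\,\rho^{-1/m}\big)=d\,(c_d/m)^{m/d}.\tag{4}$$

Now let $Q$ be a closed axis-parallel cube of side length $K\ge1$, and let $g$ be any admissible function. We consider the cost of $Q$ without and with free points on its boundary:

$$E^+(g,Q):=\inf_{V\subseteq Q}\Big(|V|+\int_Q\delta_g(u,V)\,du\Big),$$

$$E^-(g,Q):=\inf_{V\subseteq\operatorname{int}Q}\Big(|V|+\int_Q\delta_g(u,V\cup\partial Q)\,du\Big).$$

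In what follows, $C$ is a constant that depends only on $d$.

**Lemma 5.** *(a) If $u\in Q$ and $v\notin\operatorname{int}Q$, then $\delta_g(u,\partial Q)\le\delta_g(u,v)$.*

*(b) There is a finite set $Z\subseteq\partial Q$ such that for all admissible $g$ and all $V$,*
$$|Z|+\int_Q\delta_g(u,V\cup Z)\,du\le\int_Q\delta_g(u,V\cup\partial Q)\,du+CK^{m-1/m}.$$

*(c) If $g-g_w$ stays within $\eta$ of a constant on $Q$, then*
$$|K^{-m}E^\pm(g,Q)-e(w)|\le2\eta+CK^{-1/m}.$$

*(d) Equation (4) holds for all probability vectors $w$.*

*Proof.* (a) The point $y:=\langle u,g(v)-\varphi(u-v)\rangle$ is dominated by $x:=\langle v,g(v)\rangle$. The segment between them contains a point $\langle v',t'\rangle$ with $v'\in\partial Q$. This point is dominated by $x$, so $t'\le g(v')$. It dominates $y$, so $g(v)-\varphi(u-v)\le g(v')-\varphi(u-v')$. The last inequality says that $\delta_g(u,v')\le\delta_g(u,v)$.

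(b) Choose $Z$ such that every point of $\partial Q$ is within distance $K^{-1/m}$ of it. This takes $\mathcal O(K^{(1+1/m)(m-1)})=\mathcal O(K^{m-1/m})$ points. By the triangle inequality, replacing $\partial Q$ by $Z$ increases the integrand by at most $2K^{-1/m}$.

(c) Replacing $g$ by $g_w$ changes distances within $Q$ by at most $2\eta$, so let $g=g_w$. Repeating a set $V\subseteq Q$ with period $K\mathbb Z^m$ shows that $K^me(w)\le E^+$.

Next, $E^-$ has the same value for every translate $Q'$ of $Q$. For periodic $V$, part (a) bounds it by $|V\cap\operatorname{int}Q'|+\int_{Q'}\delta_g(u,V)\,du$. Averaging over $Q'$ gives $E^-\le K^me(w)$. Finally, (b) gives $E^+\le E^-+CK^{m-1/m}$.

(d) Applying (c) twice to $g=g_{w'}$ yields $|e(w)-e(w')|\le2K\|w-w'\|_1+2CK^{-1/m}$ for all $K\ge1$. So $e$ is continuous, and (4) extends to vectors with zero entries. □

### 3.3 Arbitrary fronts

We return to the function $g$ of our front. Let $h>0$, and let $A\subseteq F$ be a nonempty finite set with projection $V$. We record its points and its loss by two measures on $\mathbb R^m$:

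$$\alpha_h(B):=h^m|V\cap B|,\qquad\beta_h(B):=\frac1h\int_{B\cap U}\min\{\tau(u),\delta_g(u,V)\}\,du.$$

By (2), their total mass is

$$\mathrm{COST}_h(A):=h^m|A|+\mathrm{LOSS}(A)/h.$$

**Lemma 6.** *For any sequence $h\to0$, any choice of sets $A$ along it, and any open $W\subseteq\mathbb R^m$,*

$$\liminf\,(\alpha_h+\beta_h)(W)\ge\kappa\,\omega(W).$$

*Moreover, $\min_A\mathrm{COST}_h(A)\to\kappa\Omega$ as $h\to0$.*

*Proof.* Fix $K\ge1$ and tile $\mathbb R^m$ by cubes of side length $Kh$. The function $g^h(z):=g(hz)/h$ is admissible. For $u$ in a tile $Q$ put

$$e_h^\pm(u):=K^{-m}E^\pm(g^h,Q/h).$$

These functions lie between $0$ and $1+2K$. If $g$ is differentiable at $u$, then $g^h-g_{w(u)}$ stays within $o(1)$ of a constant on $Q/h$. By Lemma 5, for almost every $u$,

$$\limsup_{h\to0}\big|e_h^\pm(u)-\kappa\,\gamma(w(u))\big|\le CK^{-1/m}.\tag{5}$$

For the lower bound, let $W'\subseteq W\cap U$ be compact. For small $h$, every tile $Q$ that meets $W'$ lies in $W\cap U$ and satisfies $\tau(u)\ge2Kh\ge\delta_g(u,\partial Q)$ for all $u\in Q$. Put $V':=(V\cap\operatorname{int}Q)/h$. Lemma 5(a) and the substitution $u=hz$ give

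$$(\alpha_h+\beta_h)(\operatorname{int}Q)\ge h^m\Big(|V'|+\int_{Q/h}\delta_{g^h}\big(z,V'\cup\partial(Q/h)\big)\,dz\Big).\tag{6}$$

The right side is at least $\int_Qe_h^-$. Summing over the tiles and using (5) with Fatou's lemma, we get

$$\liminf\,(\alpha_h+\beta_h)(W)\ge\kappa\,\omega(W')-CK^{-1/m}\,\mathrm{VOL}(W').$$

Now let $K\to\infty$ and let $W'$ exhaust $W\cap U$. This proves the first claim. For $W=\mathbb R^m$ it also gives the lower bound in the second.

For the upper bound, fix a ball containing $U$. In each tile $Q$ that meets this ball, take a set that nearly attains $E^+(g^h,Q/h)$ and scale it by $h$. The union of these sets yields a subset of $F$ as in Section 3.1. Hence $\min_A\mathrm{COST}_h(A)\le\int_Be_h^+$ for a fixed larger ball $B$ and all small $h$.

Recall that $\gamma(w(u))$ vanishes outside $U$. By (5) and the reverse Fatou lemma, the upper limit of the integral is at most $\kappa\Omega+CK^{-1/m}\,\mathrm{VOL}(B)$. Again let $K\to\infty$. □

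Lemma 6 controls only the sum of the two measures. We separate them by varying the price.

**Lemma 7.** *If $h\to0$ and the chosen sets satisfy $\mathrm{COST}_h(A)\to\kappa\Omega$, then $\alpha_h\to(\kappa/d)\,\omega$ and $\beta_h\to(m\kappa/d)\,\omega$ weakly.*

*Proof.* All these measures have bounded mass and live on a fixed compact set. So it suffices to identify any pair $\alpha,\beta$ of limits along a subsequence. Their total mass is $\kappa\Omega$.

Let $s>0$ and apply Lemma 6 to the same sets with $sh$ in place of $h$. This gives $\liminf\,(s^m\alpha_h+s^{-1}\beta_h)(W)\ge\kappa\,\omega(W)$ for open $W$. By weak convergence, $(s^m\alpha+s^{-1}\beta)(\overline W)\ge\kappa\,\omega(W)$. Shrinking $W$ to a compact set $B$ yields

$$s^m\alpha(B)+s^{-1}\beta(B)\ge\kappa\,\omega(B).$$

By regularity this holds for all Borel sets $B$.

For $s=1$ both sides have the same total mass, so equality holds for every $B$. Thus $s=1$ minimizes the left side, and differentiating gives $\beta(B)=m\,\alpha(B)$. Together with $\alpha+\beta=\kappa\omega$ this proves the claim. □

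*Proof of Theorem 4.* Let $A^h$ minimize $\mathrm{COST}_h$. If $\Omega=0$, take $h=\mu^{-1/m}$. Lemma 6 then gives $|A^h|=o(\mu)$ and $\mathrm{LOSS}(A^h)=o(\mu^{-1/m})$, as required.

If $\Omega>0$, Lemmas 6 and 7 give

$$|A^h|\sim\frac{\kappa\Omega}{d}\,h^{-m},\qquad\mathrm{LOSS}(A^h)\sim\frac{m\kappa\Omega}{d}\,h.$$

Put $h_\mu:=(\kappa\Omega/(d\mu))^{1/m}$. For every $s>1$ we eventually have $|A^{sh_\mu}|\le\mu$. Hence $\limsup\mathrm{LOSS}_\mu/h_\mu\le m\kappa\Omega/d$.

On the other hand, Lemma 6 gives $h_\mu^m\mu+\mathrm{LOSS}_\mu/h_\mu\ge\kappa\Omega-o(1)$, and the first term equals $\kappa\Omega/d$. Therefore

$$\mathrm{LOSS}_\mu\sim\frac{m\kappa\Omega}{d}\,h_\mu=m\Big(\frac{\kappa\Omega}{d}\Big)^{d/m}\mu^{-1/m}=c_d\,\Omega^{d/m}\mu^{-1/m}.$$

It follows that every asymptotically optimal sequence satisfies $\mathrm{COST}_{h_\mu}(A_\mu)\to\kappa\Omega$. By Lemma 7, the counting measures of the projections, divided by $\mu$, converge weakly to $\omega/\Omega$. The continuous map $u\mapsto\langle u,g(u)\rangle$ carries this convergence to $\mathbb R^d$. The bounds (1) were shown in Section 3.2. □

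## 4 Three objectives

For $d=3$ we can determine the constant and the local arrangement of the points. The relevant hexagonal lattice is

$$\Lambda:=\{z\in\mathbb Z^3: z_1+z_2+z_3=0,\ z_1\equiv z_2\equiv z_3\pmod 3\}.$$

It arises from the simplex grid $\{z\in\mathbb Z^3:z_1+z_2+z_3=0\}$ by a rotation through $30^\circ$ and a dilation by $\sqrt3$.

We call two sets *$\eta$-close* if every point of either set with norm at most $1/\eta$ has a point of the other set within distance $\eta$. At a point $x\in S$ with positive normal $\nu$, we rescale the objectives by the volume-preserving map

$$M_x:=\operatorname{diag}(\nu_1,\nu_2,\nu_3)/(\nu_1\nu_2\nu_3)^{1/3}.$$

**Theorem 8.** *We have $c_3=5/\sqrt{27}$. Let $d=3$ and $\Omega>0$, let $(A_\mu)$ be asymptotically optimal, and draw $x$ from $\omega/\Omega$. Then for every $\eta>0$, the probability that*

$$\sqrt{3\mu/\Omega}\;M_x(A_\mu-x)$$

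*is $\eta$-close to a translate of $\Lambda$ tends to $1$.*

### 4.1 Stair polygons

A *stair polygon with $k$ inner corners* is a union of $k+1$ rectangles $[0,a_j]\times[0,b_j]$ of positive area, none of which contains another. We define its *defect* as

$$\operatorname{def}(P):=\frac52+\frac{k-1}{8}-\int_P\Big(\frac52-x-y\Big)\,dx\,dy.$$

Let $T:=([0,2]\times[0,1])\cup([0,1]\times[0,2])$.

**Lemma 9.** *Every stair polygon has nonnegative defect. If $\operatorname{def}(P_n)\to0$, then $P_n$ eventually has one inner corner, and its vertices converge to those of $T$.*

*Proof.* For $k=0$ the integral is $ab\,(5/2-a/2-b/2)$. By the inequality of arithmetic and geometric means, this is at most $125/54<19/8$. For $k\ge2$ we bound the integral by its value on the triangle where the integrand is positive, which is $125/48<21/8$. In both cases the defect is bounded away from zero.

Let $k=1$. Write $P=([0,a]\times[0,B])\cup([0,A]\times[0,b])$ with $a<A$ and $b<B$, and put $s:=a+b$.

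If $s\ge10/3$, then $b+a/2\ge5/2$ or $a+b/2\ge5/2$. Accordingly, the integral over the arm $[0,a]\times[b,B]$ or over the arm $[a,A]\times[0,b]$ is nonpositive. Removing that arm leaves a rectangle, so the defect is at least $5/2-125/54>0$.

If $s<10/3$, we use the identity

$$\operatorname{def}(P)=\frac a2\Big(B-\frac{5-a}{2}\Big)^2+\frac b2\Big(A-\frac{5-b}{2}\Big)^2+\frac{s(a-b)^2}{32}+\frac{5(s-2)^2(4-s)}{32}.$$

To verify it, complete the squares in $A$ and $B$. The rest of the integral is $(s(5-s)^2+sab)/8$, and we substitute $4ab=s^2-(a-b)^2$.

All four terms are nonnegative. If their sum tends to zero, then $s\to2$, hence $a,b\to1$, and hence $A,B\to2$. □

Now let $V\subseteq\mathbb R^2$ be periodic. Order its points by coordinate sum, and break ties by the first coordinate. The *owner* of $u\in\mathbb R^2$ is the last $v\in V$ with $v\le u$. It attains the minimum in the definition of $\ell(V)$.

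The *cell* of points owned by $v$ is the quadrant $v+\mathbb R^2_{\ge0}$ minus the quadrants of all later points. It is bounded, and its closure is $v+P_v$ for a stair polygon $P_v$.

An inner corner $c$ of a cell is the apex of a removed quadrant, so $c\in V$. It is an inner corner of only one cell, namely the one that contains $c-(t,t)$ for small $t>0$. Thus the average number of inner corners per cell is at most $1$. Summing the defects over one period therefore gives

$$\operatorname{exc}(V):=\frac52\,\rho(V)+\ell(V)-\frac52\ \ge\ \rho(V)\cdot\operatorname{avg}_v\operatorname{def}(P_v)\ \ge\ 0.\tag{7}$$

If we dilate $V$ to density $1/3$, this says that $\ell(V)\ge5/3$. The projection

$$\Lambda_2:=\{(x,y)\in\mathbb Z^2:x\equiv y\pmod3\}$$

of $\Lambda$ has density $1/3$. The translates of $T$ by $\Lambda_2$ tile the plane, and the mean of $x+y$ on $T$ is $5/3$. Hence $\ell(\Lambda_2)=5/3$, and

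$$c_3=\frac{1}{\sqrt3}\cdot\frac53=\frac5{\sqrt{27}}.$$

### 4.2 Stability of the lattice

We call $y\in\mathbb R^2$ *$\eta$-regular* for $V$ if $V-y$ is $\eta$-close to a translate of $\Lambda_2$.

**Lemma 10.** *For every $\eta>0$ there is a $\xi>0$ with the following property. If $V$ is periodic and $\operatorname{exc}(V)\le\xi$, then all but a fraction $\eta$ of the plane is $\eta$-regular for $V$.*

*Proof.* We first show that if $T+X$ is a tiling of the plane, then $X$ is a translate of $\Lambda_2$. Let $v\in X$. The notch at $v+(1,1)$ opens to the upper right, and only the vertex $(0,0)$ of $T$ can fill it. So $v+(1,1)\in X$. These two tiles leave a corner at $v+(2,1)$ that opens to the lower right. Only the vertex $(0,2)$ of $T$ can fill it, so $v+(2,-1)\in X$. By symmetry, $v+(-1,2)\in X$.

The vectors $(2,-1)$ and $(-1,2)$ are a basis of $\Lambda_2$, and their cone contains the positive quadrant. So the tiling agrees with $T+v+\Lambda_2$ on some translate of that quadrant. Any two such quadrants intersect in a quadrant. Hence all points of $X$ lie in one coset of $\Lambda_2$, and they fill it because the tiles cover the plane.

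Now suppose that the lemma fails. Then there are periodic sets $V_n$ with $\operatorname{exc}(V_n)\le n^{-4}$ for which more than a fraction $\eta$ of the plane is not $\eta$-regular. We discard two kinds of points $y$.

- Call $v\in V_n$ bad if $\operatorname{def}(P_v)>1/n$. By (7), the bad points have density at most $n^{-3}$. We discard all $y$ within distance $n$ of a bad point. They form a fraction $\mathcal O(1/n)$.
- We discard $y$ if, for some integer $j\ge1$, the point $y-(j,j)$ has $\ell_1$-distance more than $6\cdot2^j/\eta$ from its owner. As $\ell(V_n)\le3$ for $n\ge2$, Markov's inequality bounds this fraction by $\eta/2$.

For large $n$, some point remains that is not $\eta$-regular. Translate $V_n$ so that this point is the origin.

Every $u\ge(-j,-j)$ now has $\ell_1$-distance at most $\|u+(j,j)\|_1+6\cdot2^j/\eta$ from its owner, and this bound does not depend on $n$. By Lemma 9, the polygons $P_v$ of the points $v$ in any bounded region converge uniformly to $T$. Since cells are disjoint, these points are uniformly separated.

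So a subsequence of $V_n$ converges on bounded sets to a set $X$. The tiles $T+X$ have disjoint interiors, and by the bound on the distance to the owner they cover the plane. Thus $X$ is a translate of $\Lambda_2$. The origin is then $\eta$-regular for large $n$ in the subsequence, which is a contradiction. □

### 4.3 From the plane to the front

*Proof of Theorem 8.* The value of $c_3$ was found in Section 4.1. With $\sigma:=(2/5)^{1/3}$ it gives $\kappa=\sigma^{-2}$. Let $h:=h_\mu$, so that $\sigma h=\sqrt{\Omega/(3\mu)}$, and let $V$ be the projection of $A_\mu$. For positive $w$ put $R_w:=L_w/\sigma$. Then (3) says that every periodic set $Y$ satisfies

$$\rho(Y)+\operatorname{mean}\delta_{g_w}(\cdot,Y)=\gamma(w)\big(\kappa+\sigma\operatorname{exc}(R_wY)\big).\tag{8}$$

By the theorems of Lusin and Egorov, there is a compact set $W\subseteq U$, with $\omega(U\setminus W)$ as small as we like, on which $w(u)$ is positive and continuous and on which

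$$g(u+z)-g(u)-g_{w(u)}(z)=o(\|z\|)\quad\text{uniformly in }u\in W.\tag{9}$$

On $W$, the maps $R_{w(u)}$ and $M_x$ and their inverses are bounded. Below, the constants in $\mathcal O(\cdot)$ may depend on $W$.

Let $u\in W$ and $x=\langle u,g(u)\rangle$. Consider a point of $A_\mu$ above $u+hz$ and its image under the rescaling in the theorem. The image is bounded if and only if $z$ is bounded. In that case (9) shows that, up to $o(1)$, its coordinates sum to zero and its first two coordinates are $-R_{w(u)}z$. Since $\Lambda_2=-\Lambda_2$ and $\gamma\le1$, it suffices to prove for every $\eta>0$ that the area of

$$B_\eta:=\{u\in W: R_{w(u)}(V-u)/h\text{ is not $\eta$-close to a translate of }\Lambda_2\}$$

tends to zero.

Fix a large $K$ and tile the plane by squares of side length $Kh$. For each tile $Q$ that meets $W$, let $w_Q$ be the value of $w$ at some point of $Q\cap W$. Take $(V\cap\operatorname{int}Q)/h$, add the set $Z$ of Lemma 5(b), and repeat the result with period $K\mathbb Z^2$. Call this periodic set $Y_Q$. By (6), Lemma 5(b), (8) and (9),

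$$\gamma(w_Q)\big(\kappa+\sigma\operatorname{exc}(R_{w_Q}Y_Q)\big)\le\frac{(\alpha_h+\beta_h)(\operatorname{int}Q)}{\mathrm{VOL}(Q)}+CK^{-1/2}+o(1),$$

uniformly in $Q$. We multiply by $\mathrm{VOL}(Q)$ and sum over these tiles. Their union shrinks to the compact set $W$, so Lemma 7 gives

$$\sum_Q(\alpha_h+\beta_h)(\operatorname{int}Q)\le\kappa\,\omega(W)+o(1).$$

Continuity of $w$ on $W$ gives $\sum_Q\mathrm{VOL}(Q)\gamma(w_Q)\ge\omega(W)-o(1)$. As $\gamma$ is bounded away from zero on $W$, we obtain

$$\sum_Q\mathrm{VOL}(Q)\operatorname{exc}(R_{w_Q}Y_Q)\le\mathcal O(K^{-1/2})+o(1).$$

All terms are nonnegative by (7). Take $\xi$ from Lemma 10. The tiles with excess above $\xi$ then have total area at most $\mathcal O(K^{-1/2}/\xi)+o(1)$.

In every other tile $Q$, the set $R_{w_Q}(Y_Q-u/h)$ is $\eta$-close to a translate of $\Lambda_2$ for all but a fraction $\eta$ of the points $u\in Q$. Outside a boundary strip that makes up a fraction $\mathcal O(1/(\eta K))$ of $Q$, we may replace $Y_Q$ by $V/h$ in this statement. For $u\in W$ and large $\mu$, we may also replace $w_Q$ by $w(u)$ if we double $\eta$.

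Letting first $\mu\to\infty$ and then $K\to\infty$, we get

$$\limsup_{\mu\to\infty}\mathrm{VOL}(B_{2\eta})\le\eta\,\mathrm{VOL}(W).$$

The sets $B_\eta$ grow as $\eta$ decreases. Hence the upper limit is zero for every $\eta$. □

## 5 Benchmark fronts

The experiments in [5] use the fronts $x_1^p+\dots+x_d^p=1$ with $p=1$ (linear), $p=2$ (spherical) and $p=1/2$ (concave). Substituting $y_i=x_i^p$ in the formula for a graph gives

$$d\omega=p^{-(d-1)}\prod_{i=1}^dy_i^{\,a-1}\;dy_1\cdots dy_{d-1},\qquad a:=\frac{p+d-1}{pd}.$$

So for a random point $x$ of an optimal set, the vector $(x_1^p,\dots,x_d^p)$ converges to the Dirichlet distribution with all parameters equal to $a$. Moreover,

$$\Omega=\frac{\Gamma(a)^d}{p^{d-1}\,\Gamma(da)}.$$

On the sphere, the density with respect to surface area is proportional to $(x_1\cdots x_d)^{1/d}$. It is largest in the center and vanishes at the boundary.

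On the linear front, optimal sets become uniform in every dimension. For $d=3$ their loss is asymptotic to $5/\sqrt{216\mu}$. The Das–Dennis grid with $H$ divisions has $\mu\sim H^2/2$ points and hypervolume $\binom H3H^{-3}$, so its loss is asymptotic to $1/\sqrt{8\mu}$. It therefore needs $27/25$ times as many points for the same loss. In particular, the suboptimality found in [16] persists for large populations.

## 6 Conclusions

We have shown that least-contributor selection has a near-optimal worst-case approximation guarantee for any number of objectives. An error of $1+\varepsilon$ in the selection step costs only a factor $(1+\varepsilon)^{1/d}$ in this guarantee. We have also determined the bias of the hypervolume indicator on every nondegenerate front, and for three objectives the exact constant and the local pattern.

Some questions remain open. For $d\ge4$ we know $c_d$ only through its definition and bounds such as (1), and we do not know whether a lattice is optimal. If $\Omega=0$, as for a curve in three-dimensional space, Theorem 4 says only that the loss is $o(\mu^{-1/(d-1)})$. Finally, Theorems 4 and 8 concern asymptotically optimal sets. It would be useful to know how far the populations reached by the SMS-EMOA deviate from them.

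## References

[1] A. Auger, J. Bader, and D. Brockhoff. Theoretically investigating optimal μ-distributions for the hypervolume indicator: First results for three objectives. In *Proc. PPSN XI*, 2010.

[2] A. Auger, J. Bader, D. Brockhoff, and E. Zitzler. Theory of the hypervolume indicator: Optimal μ-distributions and the choice of the reference point. In *Proc. FOGA*, 2009.

[3] N. Beume, B. Naujoks, and M. Emmerich. SMS-EMOA: Multiobjective selection based on dominated hypervolume. *European J. Oper. Res.* 181, 2007.

[4] D. P. Bourne, M. A. Peletier, and F. Theil. Optimality of the triangular lattice for a particle system with Wasserstein interaction. arXiv:1212.6973.

[5] K. Bringmann and T. Friedrich. Approximating the least hypervolume contributor: NP-hard in general, but fast in practice. arXiv:0812.2636.

[6] K. Bringmann and T. Friedrich. Approximation quality of the hypervolume indicator. *Artificial Intelligence* 195, 2013.

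[7] N. G. de Bruijn, C. van Ebbenhorst Tengbergen, and D. Kruyswijk. On the set of divisors of a number. *Nieuw Arch. Wiskunde* 23, 1951.

[8] I. Das and J. E. Dennis. Normal-boundary intersection: A new method for generating the Pareto surface in nonlinear multicriteria optimization problems. *SIAM J. Optim.* 8, 1998.

[9] L. Fejes Tóth. *Lagerungen in der Ebene, auf der Kugel und im Raum*. Springer, 1953.

[10] S. Graf and H. Luschgy. *Foundations of Quantization for Probability Distributions*. Springer, 2000.

[11] P. M. Gruber. Optimum quantization and its applications. *Adv. Math.* 186, 2004.

[12] A. P. Guerreiro, C. M. Fonseca, and L. Paquete. The hypervolume indicator: Problems and algorithms. arXiv:2005.00515.

[13] J. Januszewski. Covering the plane with translates of a triangle. *Discrete Comput. Geom.* 43, 2010.

[14] L. H. Loomis and H. Whitney. An inequality related to the isoperimetric inequality. *Bull. Amer. Math. Soc.* 55, 1949.

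[15] C. H. Papadimitriou and M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. In *Proc. FOCS*, 2000.

[16] K. Shang, H. Ishibuchi, W. Chen, Y. Nan, and W. Liao. Hypervolume-optimal μ-distributions on line/plane-based Pareto fronts in three dimensions. arXiv:2104.09736.

[17] P. K. Shukla, N. Doll, and H. Schmeck. A theoretical analysis of volume based Pareto front approximations. In *Proc. GECCO*, 2014.

[18] K. Sriamorn. Multiple lattice packings and coverings of the plane with triangles. arXiv:1412.5096.

[19] K. Sriamorn and F. Xue. On the covering densities of quarter-convex disks. arXiv:1411.4409.

[20] R. Tanabe and H. Ishibuchi. An analysis of quality indicators using approximated optimal distributions in a three-dimensional objective space. arXiv:2009.12788.

[21] C. K. Wong and D. Coppersmith. A combinatorial problem related to multimodule memory organizations. *J. ACM* 21, 1974.

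[22] P. L. Zador. Asymptotic quantization error of continuous signals and the quantization dimension. *IEEE Trans. Inform. Theory* 28, 1982.

[23] Q. Zhang. Optimal scalarizations for sublinear hypervolume regret. In *Proc. NeurIPS*, 2024. arXiv:2307.03288.

[24] E. Zitzler and L. Thiele. Multiobjective evolutionary algorithms: A comparative case study and the strength Pareto approach. *IEEE Trans. Evol. Comput.* 3, 1999.
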